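\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\B}[1]{{\bf #1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Anisotropic Scaling Exponents of Turbulence at High Angular Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of weak anisotropy towards small scales is governed by exponents $\zeta_2(\ell)$, labeled by the SO(3) sector $\ell$. L'vov, Procaccia and Tiberkevich computed them numerically for $\ell\le6$ from a linearized closure of the Navier-Stokes equations, and proposed that $\zeta_2(\ell)\approx\ell-2$ in all higher even sectors. We solve the same closure analytically for all sufficiently large $\ell$. We prove that the leading exponent, among all complex candidates, is real and simple. It equals $\ell-2+\kappa/\ell+O(\ell^{-5/4})$ in the even sectors, and $\ell-1-\kappa'/\ell+O(\ell^{-5/4})$ in the odd and the helical sectors, with explicit positive constants. The spectrum is therefore unbounded and eventually strictly increasing, and it is made of close doublets. The even exponents lie just outside the window of locality, but we show that they still give the decay of the forced solution.
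\end{abstract}
\maketitle

\section{Introduction}

Turbulence is stirred anisotropically, and the Kolmogorov picture requires that the cascade forget the preferred directions. To measure how fast it does so, one expands the velocity correlation in irreducible representations of the rotation group \cite{ALP,BP}. The component with angular momentum $\ell$ scales as $k^{-3-\zeta_2(\ell)}$ in the inertial range, with $\zeta_2(0)=2/3$ in the absence of intermittency. A basic question is whether $\zeta_2(\ell)$ grows indefinitely with $\ell$, or saturates because the pressure is nonlocal \cite{AP}.

Dimensional arguments give conflicting answers: $\ell+2/3$ or $4/3$, depending on the forcing \cite{GHL}, and $(\ell+2)/3$ for a dominant shear \cite{BDLT}. More is known for a passive vector with pressure in a white-in-time flow. There the exponents solve explicit transcendental equations, and a family close to $\ell-2$ has been found \cite{AP,AAR,AAMMR,Arp}. These models have no back reaction on the advecting field.

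For the Navier-Stokes problem, L'vov, Procaccia and Tiberkevich (LPT) \cite{LPT} linearized a Markovian form of the direct interaction approximation about the Kolmogorov state. By numerical integration they obtained $\zeta_2\approx1.36$, $1.99$ and $3.98$ for $\ell=2$, 4 and 6. The last two values lie just below $\ell-2$, the edge of the ``window of locality'' in which the integrals converge. They proposed that $\zeta_2(\ell)\approx\ell-2$ continues to hold. The review \cite{BP} reports the same values. The later closure studies known to us treat the lowest angular harmonics \cite{YIK,MCS}, and the general expansion has been worked out kinematically \cite{RKC}. We know of no determination of the closure exponents beyond $\ell=6$.

Here we prove that in the LPT closure, for all sufficiently large $\ell$,
\begin{equation}
\zeta_2(\ell)=\begin{cases}\ell-2+\kappa/\ell+O(\ell^{-5/4}), & \ell\ \text{even},\\[2pt]
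\ell-1-\kappa'/\ell+O(\ell^{-5/4}), & \ell\ \text{odd},\end{cases}
\qquad \kappa,\kappa'>0 . \label{main}
\end{equation}
No other exponent of the sector, real or complex, has its real part between 0 and this value. The first line establishes the LPT proposal at large $\ell$. Its correction has the sign opposite to that reported for $\ell=4$ and 6, so a search confined to the window of locality would find no exponent at all. The second line concerns tensor structures that LPT did not treat. It also holds for the helical components, which have even $\ell$.

Several of our tools are borrowed. Perturbations of a cascade spectrum are analyzed through the zeros of a Mellin symbol in wave turbulence \cite{ZLF}, and Mellin methods were used for passive vectors in \cite{Arp}. Mellin-Barnes integrals and the convolution of two powers are standard for Feynman diagrams \cite{Smi}. Our variables $u,v$ imitate the light-cone variables of large-spin conformal field theory \cite{CH}.

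Section \ref{model} defines the linearized closure, and Sect.~\ref{so3} reduces it to matrices. In Sect.~\ref{calc} we express these matrices through Beta functions and estimate them uniformly in the exponent. Section \ref{results} contains the two resulting theorems and their limitations.

\section{The closure at weak anisotropy}\label{model}

\subsection{Closure equations}

Write a triad as $\B k=\B q+\B p$, and let $P(\B k)$ be the transverse projector. For polarizations $\B a\perp\B k$ and $\B c\perp\B q$ define
\begin{equation}
\B A_{ac}=(\B a\cdot\B c)\B k+(\B k\cdot\B c)\B a,\qquad
\B B_{ac}=(\B q\cdot\B a)\B c-(\B k\cdot\B c)\B a,\qquad
\B C_{ac}=-\B A_{ac}-\B B_{ac}.
\end{equation}
Contracted with a polarization transverse to $\B p$, these are the Navier-Stokes vertices that drive the modes $\B k$, $\B p$ and $\B q$ respectively. Up to a constant factor, the transfer integral of \cite{LPT} for the spectral tensor $F$ is the Hermitian part of
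\begin{equation}
\int d^3q\,\Theta\Big[\B A_{ac}\!\cdot\! F(\B p)\B A_{a'c'}\,F_{cc'}(\B q)
+\B A_{ac}\!\cdot\! P(\B p)\B B_{a''c'}\,F_{cc'}(\B q)F_{a''a'}(\B k)
+\B A_{ac}\!\cdot\! F(\B p)\B C_{a''c}\,F_{a''a'}(\B k)\Big]. \label{closure}
\end{equation}
Repeated labels run over real orthonormal transverse frames. Without helicity $F$ is real and symmetric; we allow it to be Hermitian. The Kolmogorov state is $F_0=k^{-11/3}P(\B k)$, and the triad time is
\begin{equation}
\Theta=(\gamma_{\B k}^s+\gamma_{\B q}^s+\gamma_{\B p}^s)^{-1/s},\qquad
\gamma_{\B k}=k^{2/3}\,[\tr F(\B k)/\tr F_0(\B k)]^{\mu/2}.
\end{equation}
We fix any $1\le s\le2$ and $0\le\mu\le1$. The exponential and Gaussian models of LPT are $s=1$ and $s=2$, both with $\mu=1$. For $\mu=0$ the damping does not respond to the perturbation.

\subsection{Linearization}

Put $F=F_0+f$. The integrand of (\ref{closure}) is symmetric under $\B q\leftrightarrow\B p$, so its variation consists of two mirror halves. One half defines the operator $\hat{\cal L}$. At $k=1$,
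\begin{align}
(\hat{\cal L}f)_{aa'}=\int d^3q\,\Big\{&\Theta\,G_{aa',cc'}f_{cc'}(\B q)+\tfrac{3\mu}{8}(q\partial_q\Theta)H_{aa'}\tr f(\B q)\nonumber\\
&+\tfrac12\Theta\,[Df(\B k)+f(\B k)D^T]_{aa'}+\tfrac{3\mu}{16}(k\partial_k\Theta)\,q^{-11/3}H_{aa'}\tr f(\B k)\Big\}. \label{lin}
\end{align}
From here on $\Theta=(k^{2\sigma}+q^{2\sigma}+p^{2\sigma})^{-1/s}$ with $\sigma=s/3$, and it is differentiated as a function of three lengths. With $\langle\B A,\B A'\rangle=\B A\cdot\B A'-(\B A\cdot\B p)(\B A'\cdot\B p)/p^2$, the kernels are
\begin{align}
G_{aa',cc'}&=p^{-11/3}\langle\B A_{ac},\B A_{a'c'}\rangle+\tfrac12\langle\B A_{ac},\B B_{a'c'}\rangle+\tfrac12\langle\B B_{ac},\B A_{a'c'}\rangle,\nonumber\\
G'_{aa',cc'}&=\tfrac12p^{-11/3}\big[\langle\B A_{ac},\B C_{a'c'}\rangle+\langle\B C_{ac},\B A_{a'c'}\rangle\big],\\
H_{aa'}&=G_{aa',cc}+q^{11/3}G'_{aa',cc},\qquad D_{aa'}=p^{-11/3}\langle\B A_{ac},\B C_{a'c}\rangle .\nonumber
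\end{align}
We extend $\hat{\cal L}$ linearly to complex tensors. All scalar products are bilinear.

Let $f$ be $q^{-3-\zeta}$ times a smooth function of direction. Three regions decide convergence.
\begin{itemize}
\item As $p\to0$, $\B B=O(p)$. The terms of size $p^{-11/3}$ cancel between $G$ and $D$, and within $H$, leaving $O(p^{-8/3})$.
\item As $q\to0$, $P(\B p)\B C=O(q)$. Hence $G$, $H$ and $D$ are $O(q)$.
\item As $q\to\infty$, $G$ and $H$ are $O(q)$, $D=O(q^{-8/3})$ and $\Theta=O(q^{-2/3})$.
\end{itemize}
Thus (\ref{lin}) converges absolutely for $1/3<\re\zeta<1$, with a bound $O(1+|\zeta|)$ on vertical lines.

\section{SO(3) decomposition}\label{so3}

The operator commutes with rotations, with $\B k\to-\B k$ and with transposition. In each sector it is therefore enough to take the maximal projection of the angular momentum. Let $\B z=(1,\ii,0)$ and
\begin{equation}
t=\B z\cdot\hat{\B q},\qquad \B e_1=-\ii\,\hat{\B q}\times\B z,\qquad \B e_2=-\ii P(\B q)\B z .
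\end{equation}
Then $\B e_i\cdot\B e_j=t^2\delta_{ij}$ and $\B e_1\B e_1+\B e_2\B e_2=t^2P(\B q)$. The four tensors $t^{\ell-2}\B e_i\B e_j$ are covariant and of degree $\ell$ in the null vector $\B z$, so they have angular momentum $\ell$ and maximal projection. They exhaust the transverse tensors of this kind, because each of the four helicity components contains every $\ell\ge2$ once.

They form three invariant subsets, numbered as in \cite{LPT}. We attach an integer $L$ to each:
\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}l@{\qquad}l}
subset & tensors & occurs for & $L$\\ \hline
I & $t^{\ell-2}\B e_1\B e_1,\ \ t^{\ell-2}\B e_2\B e_2$ & even $\ell$ & $\ell-2$\\
II & $t^{\ell-2}(\B e_1\B e_2+\B e_2\B e_1)$ & odd $\ell$ & $\ell-1$\\
III & $t^{\ell-2}(\B e_1\B e_2-\B e_2\B e_1)$ & even $\ell$ (helical) & $\ell-1$
\end{tabular}
\end{center}
The third column follows from $f(-\B k)=f(\B k)^T$. Note that subset II is symmetric and even in $\B k$, so odd $\ell$ can occur without helicity.

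By homogeneity, $\hat{\cal L}$ maps a coefficient vector $k^{-3-\zeta}f_0$ to $k^{-7/3-\zeta}M(\zeta)f_0$. The symbol $M$ is a $2\times2$ matrix in subset I and a number in the other two. The exponents are the zeros of $\det M$, continued analytically in $\zeta$. Theorem 2 will justify this continuation.

We read off $M$ at $\B k=(1,0,0)$. There $t=1$, and $\B e_1,\B e_2$ reduce to $\B a_1=(0,0,1)$, $\B a_2=(0,1,0)$. The first line of (\ref{lin}) becomes
\begin{equation}
\int d^3q\;q^{-3-\zeta}\,t^L\Big[\Theta K+\tfrac{3\mu}8(q\partial_q\Theta)(K+q^{11/3}K')J\Big]. \label{nonloc}
\end{equation}
In subset I, $K_{ij}=G_{a_ia_i,e_je_j}$ and all four entries of $J$ equal 1. In subsets II and III, $K=t^{-1}(G_{a_1a_2,e_1e_2}\pm G_{a_1a_2,e_2e_1})$ and $J=0$. In each case $K'$ is built from $G'$ in the same way. The second line of (\ref{lin}) contains neither $\ell$ nor $\zeta$.

\section{Calculation of the exponents}\label{calc}

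Throughout this section $L$ is large and $\zeta$ lies in the strip
\begin{equation}
0\le\re\zeta\le L+\tfrac13. \label{strip}
\end{equation}
We put $X=(L+\zeta)/2$ and $Y=(L-\zeta)/2$, so that $\re X\ge L/2$, $\re Y\ge-1/6$ and $|Y|\le|X|$. Constants in estimates are independent of $L$ and $\zeta$.

\subsection{Algebraic form of the kernel}

Introduce
\begin{equation}
u=tq,\quad v=t/q,\quad U=1-u,\quad V=1-v,\quad h=\hat q_3,\quad S=1-t\hat q_1 .
\end{equation}
From $p^2=1+q^2-2q_1$ and $|t|^2=1-h^2$ we get
\begin{equation}
t^2=uv,\qquad q=t/v,\qquad h^2=UV+vp^2,\qquad S=\tfrac12(U+V+vp^2). \label{ids}
\end{equation}
In these variables
\begin{gather}
\B e_1=(-h,\,-\ii h,\,t),\qquad \B e_2=(-\ii S,\,uv+S,\,\ii th),\nonumber\\
\B q\cdot\B a_1=qh,\qquad \B q\cdot\B a_2=\ii(S-h^2)/v,\qquad \B k\cdot\B p=(S-V)/v. \label{table}
\end{gather}
We also need $\B B\cdot\B p=2(\B k\cdot\B c)(\B q\cdot\B a)$ and $\Pi\equiv\B A\cdot\B p=(\B a\cdot\B c)(\B k\cdot\B p)-(\B k\cdot\B c)(\B q\cdot\B a)$. For $\B a=\B a_i$ and $\B c=\B e_j$,
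\begin{equation}
(\Pi_{ij})=\begin{pmatrix} q(S-V+h^2) & \ii qh(2S-V)\\ \ii h(V-h^2)/v & \ u(S-V)+S(h^2-V)/v\end{pmatrix}. \label{Pi}
\end{equation}

In the scalar products each $\B a_1$ contributes odd powers of $t$ and $h$, each $\B e_1$ an odd power of $h$, and each $\B a_2$ or $\B e_2$ an odd power of $\ii$. So $K$ and $K'$ are even in $t$ and $h$. By (\ref{ids}) they are finite real combinations of \emph{monomials}
\begin{equation}
u^mv^nU^iV^jp^{-2\lambda}, \label{mono}
\end{equation}
with integers $m,i,j\ge0$ and $n$, and with $\lambda\in\{\frac{17}6,\frac{11}6,\dots\}$ or $\lambda\in\{1,0,\dots\}$. The factor $q^{11/3}$ in (\ref{nonloc}) merely raises $m$ and lowers $n$ by $11/6$. We call $i+j-2\lambda$ the \emph{degree} of (\ref{mono}), and $\lambda-j-3/2$ its \emph{order}. The order never exceeds $4/3$.

\medskip\noindent{\bf Lemma 1.} (a) Up to monomials of degree $\ge-8/3$, both $K$ and $-K'$ equal the identity times
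\begin{equation}
K_*=p^{-11/3}-\tfrac14(U-V)^2p^{-17/3}.
\end{equation}
(b) Let $K_0=-\frac14uU^2p^{-17/3}$. Up to monomials of order $\le1/3$, $K=K_0\,{\rm diag}(1,u)$ and $K'=-K_0\,{\rm diag}(1,1)$ in subset I, and $K=K_0$ in subsets II and III.

\noindent(c) At $u=0$, with $v$ and $p$ fixed, subset I has
\begin{equation}
K=\begin{pmatrix}p^{-11/3}-1\\ p^{-5/3}-1\end{pmatrix}\begin{pmatrix}h^2,&-S^2\end{pmatrix}. \label{Kzero}
\end{equation}
Subsets II and III have $K=\frac14p^{-11/3}$ at $u=0$, up to monomials of order $\le-1/2$.

\medskip\noindent{\it Proof.} (a) Count $U$, $V$, $h$ and $p$ as degree one. Then $\B k\cdot\B e_j$ and $\B q\cdot\B a_i$ have positive degree, and $\B k\cdot\B p=(U-V)/2$ to first degree. Up to terms of positive degree, $\langle\B A,\B B\rangle$ therefore vanishes and
$$\langle\B A_{ac},\B A_{a'c'}\rangle=(\B a\cdot\B c)(\B a'\cdot\B c')\,[1-(U-V)^2/(4p^2)].$$
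To the same accuracy $(\B a_i\cdot\B e_j)={\rm diag}(t,1)$ and $t^2=1$.

(b) We need only the coefficient of $p^{-17/3}$ at $v=1$, since the rest of that coefficient is divisible by $V$. So set $v=1$ and $p^2=0$ in the numerators, which gives $h=0$, $S=U/2$ and $q=t$. Then $\B A\cdot\B p=\frac U2\,{\rm diag}(q,u)$ and $\B C\cdot\B p=-\frac U2\,{\rm diag}(q,1)$. The claim follows from $q^2=u$.

(c) In subset I we use
$$\langle\B A,\B A\rangle=(\B a\cdot\B c)^2+(\B k\cdot\B c)^2-\Pi^2/p^2,\qquad
\langle\B A,\B B\rangle=2(\B q\cdot\B a)(\B k\cdot\B c)(\B a\cdot\B c-\Pi/p^2)-(\B k\cdot\B c)^2 .$$
At $u=0$ the products $t^2$, $tq$ and $q^2$ vanish. Also $\Pi_{2j}=p^2\,\B a_2\cdot\B e_j$ and $(\B a_2\cdot\B e_j)^2=-(\B k\cdot\B e_j)^2$. Hence $\langle\B A,\B A\rangle$ equals $(\B k\cdot\B c)^2$ in the first row and $p^2(\B k\cdot\B c)^2$ in the second, while $\langle\B A,\B B\rangle=-(\B k\cdot\B c)^2$ in both. This is (\ref{Kzero}).

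With $r=1-p^2$ we have
\begin{equation}
h^2=1-vr,\qquad S=1-vr/2\qquad(u=0). \label{hS}
\end{equation}
In subsets II and III, Eqs.~(\ref{table}) and (\ref{Pi}) give $p^{-11/3}v^{-1}[S(vr-S)\mp h^4]$ for the $\langle\B A,\B A\rangle$ part. The bracket equals $1/4$ at $v=r=1$. The remaining terms have $\lambda\le1$. $\square$

\subsection{Reduction to Beta functions}

We write $u^Yv^X$ for $t^{X+Y}q^{Y-X}$ when $X+Y$ is a nonnegative integer. In particular $q^{-\zeta}t^L=u^Yv^X$. The basic integral is
\begin{equation}
\int\frac{d^3q}{q^3}\,u^Yv^XU^iV^jp^{-2\lambda}
=\frac{\pi^{3/2}}{\Gamma(\lambda)\Gamma(d)}\,{\rm B}(Y,d+i)\,{\rm B}(X+\lambda,d+j),\qquad d=\tfrac32-\lambda. \label{beta}
\end{equation}
To derive it, take first $i=j=0$. The integrand is then $(\B z\cdot\B q)^{X+Y}q^{-2X-3}p^{-2\lambda}$, which is integrable for $0<\re(Y-X)<2\re\lambda<3$. Represent the two powers as integrals of $e^{-\omega(1-\eta)q^2-\omega\eta p^2}$ over $\omega>0$ and $0<\eta<1$. Since $\B z$ is null, the Gaussian integral equals $(\pi/\omega)^{3/2}\eta^{X+Y}e^{-\omega\eta(1-\eta)}$. Integration over $\omega$ and $\eta$ gives
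$$\frac{\pi^{3/2}\,\Gamma(X+\lambda)\,{\rm B}(Y,d)}{\Gamma(X+\frac32)\,\Gamma(\lambda)},$$
which is (\ref{beta}). The factors $U$ and $V$ act as differences in $Y$ and $X$, and ${\rm B}(Y,d)-{\rm B}(Y+1,d)={\rm B}(Y,d+1)$ gives the general case.

The triad time is a superposition of powers:
\begin{equation}
\Theta=\iint\frac{dx\,dy}{(2\pi\ii)^2}\,W(x,y)\,q^{2x}p^{2y},\qquad
W=\frac{\Gamma(-x/\sigma)\,\Gamma(-y/\sigma)\,\Gamma\big((\frac13+x+y)/\sigma\big)}{\sigma^2\,\Gamma(1/s)}, \label{MB}
\end{equation}
with $\re x=\re y=-1/8$. As $\sigma\le2/3$, the weight is bounded by a polynomial times $\exp[-\frac{3\pi}2\max(|\im x|,|\im y|)]$.

Take $1/2<\re\zeta<3/4$. The three estimates of Sect.~\ref{model} show that (\ref{lin}) still converges absolutely when $\Theta$ is replaced by $q^{2x}p^{2y}$. We may therefore integrate over $\B q$ first.

Separate terms may diverge at $q=0$, $p=0$ or infinity. We isolate these three points by a smooth partition of unity. Each piece converges in a half-space of $(x,y)$, and is continued meromorphically by Taylor expansion. This prescription is linear, agrees with any absolutely convergent integral, and gives (\ref{beta}) for a monomial. The derivative $q\partial_q$ becomes $2x$. The monomial (\ref{mono}), multiplied by $q^{2x}p^{2y}$, contributes
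\begin{equation}
T=\pi^{3/2}\,\frac{\Gamma(d+y+i)\,\Gamma(d+y+j)}{\Gamma(\lambda-y)\,\Gamma(d+y)}\;
\frac{\Gamma(Y+m+x)}{\Gamma(Y+m+x+y+d+i)}\;
\frac{\Gamma(X+n-x+\lambda-y)}{\Gamma(X+n-x+\frac32+j)}. \label{T}
\end{equation}

The first fraction has poles only at $y\in\frac13+\mathbb Z$ or $y\in\frac12+\mathbb Z$. It is polynomially bounded for $-\frac18\le\re y\le\frac14$. For the other two we use
$$|\Gamma(Z)/\Gamma(Z+b)|\le C(1+|b|)^Ce^{\pi|\im b|/2}(1+|Z|)^{-\re b},$$
valid for $\re Z\ge1/12$ and bounded $\re b$. The real part of the shift is covered by Stirling's formula, and the imaginary part by $|\im\,\Gamma'(Z)/\Gamma(Z)|\le\pi/2+1/|Z|$. Consequently
\begin{equation}
|T|\le C(1+|x|+|y|)^Ce^{\pi|\im y|}\;|X|^{\lambda-j-3/2-\re y}\,(1+|Y|)^{\lambda-i-3/2-\re y}. \label{bound}
\end{equation}
This is integrable against $W$. The second line of (\ref{lin}) then also gives a convergent integral over $x,y$, being the difference of two convergent ones. Its value is a real matrix $M_0$ independent of $\ell$ and $\zeta$.

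In the terms (\ref{T}) we now move both contours to real part $1/4$. Only the poles of $W$ at $x=0$ and $y=0$ are crossed. The result is an integral over a measure $\nu$, in which each of $x,y$ either equals 0 or runs along the line of real part $1/4$. The point $(0,0)$ has unit mass. Taking the same residues in (\ref{MB}) shows that
\begin{equation}
\int_{y=0}u^x\,d\nu=\int_{x=0}u^y\,d\nu=\theta(u)\equiv(1+u^\sigma)^{-1/s}. \label{theta}
\end{equation}
We have obtained the exact representation
\begin{equation}
M=M_0+\int d\nu\;T\Big[K+\tfrac{3\mu}4\,x\,(K+q^{11/3}K')J\Big], \label{exact}
\end{equation}
where $T[\,\cdot\,]$ replaces each monomial by (\ref{T}).

On the support of $\nu$, the bound (\ref{bound}) holds throughout (\ref{strip}) for $|Y|\ge1/6$. Indeed $\re(Y+m+x)\ge1/12$ unless $m=x=0$, and in that case we write $\Gamma(Y)=\Gamma(Y+1)/Y$. Thus (\ref{exact}) continues $M$ to the whole strip. Its only singularity there is a simple pole at $Y=0$, which comes from $m=x=0$. In subset I this pole is the infrared edge $\zeta=\ell-2$ of the window of locality found in \cite{LPT}.

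\subsection{Far from the edge of the window}

Let $|Y|$ be large. For a monomial of degree $\ge-8/3$, the two powers in (\ref{bound}) add up to at most $-1/3$, and the power of $|X|$ is at most $4/3$. Since $|Y|\le|X|$, it contributes $O(|X|^{4/3}|Y|^{-5/3})$. In the same way the part of $\nu$ with $\re y=1/4$ contributes $O(|X|^{4/3}|Y|^{-2/3}L^{-1/4})$, and this bound also covers $M_0$.

By Lemma 1(a), only $K_*$ at $y=0$ remains. For its monomials
$$T=\frac{\pi^{3/2}\Gamma(d+i)\Gamma(d+j)}{\Gamma(\lambda)\Gamma(d)}\,Y^{-d-i}X^{-d-j}\Big[1+O\big((1+|x|)^C/|Y|\big)\Big].$$
This follows from Stirling's formula if $|x|\le|Y|/2$, and from (\ref{bound}) otherwise. The leading term does not depend on $m$ or $n$. It therefore cancels between $K$ and $q^{11/3}K'$.

Put $C_*=\pi^{3/2}/[4\Gamma(17/6)]$. In units of $-C_*\Gamma(\frac23)X^{-2/3}Y^{-2/3}$, the two terms of $K_*$ give $22XY$ and $X^2-8XY+Y^2$. Their sum is $4L^2-3\zeta^2$, so
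\begin{equation}
M=-C_*\Gamma(\tfrac23)\,\theta(1)\,X^{-2/3}Y^{-2/3}\Big[(4L^2-3\zeta^2)\,{\bf 1}+O\big(|X|^2(|Y|^{-1}+L^{-1/4})\big)\Big]. \label{far}
\end{equation}
Because $\sqrt3<2$, both factors $2L\pm\sqrt3\,\zeta$ exceed a positive constant times $|X|$ in modulus on the strip. Hence there is a constant $Y_0$ such that, for all large $L$,
\begin{equation}
M\ \text{is invertible and}\ \|M^{-1}\|\le C|X|^{-2/3}\qquad\text{for }|Y|\ge Y_0. \label{inv}
\end{equation}

\subsection{The pole at the edge}

Let $[r^n]$ denote the $n$th Taylor coefficient in $r=1-p^2$, and let $\tau_n=\pi^{3/2}n!/\Gamma(n+\frac32)$. By (\ref{beta}), the residue at $Y=0$ produced by $v^np^{-2\lambda}$ is
\begin{equation}
\frac{\pi^{3/2}\,\Gamma(L+n+\lambda)}{\Gamma(\lambda)\,\Gamma(L+n+\frac32)}=\tau_{L+n}\,[r^{L+n}]\,p^{-2\lambda}. \label{resmono}
\end{equation}
By (\ref{theta}), integration over $\nu$ at $x=0$ inserts a factor $\theta(p^2)$. A term $(vr)^ng(p)$ of $K$ thus yields $\tau_{L+n}[r^L]\,\theta(p^2)g(p)$. According to (\ref{hS}), $h^2$ then produces the factor $\tau_L-\tau_{L+1}$, and $S^2$ produces $\tau_L-\tau_{L+1}+\tau_{L+2}/4$. Equation (\ref{Kzero}) gives, in subset I,
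\begin{equation}
\mathop{\rm Res}_{Y=0}M=\frac{\tau_L}{2\ell-1}\begin{pmatrix}g_1\\ g_2\end{pmatrix}\begin{pmatrix}1,&-\dfrac{\ell^2+\ell+1}{2\ell+1}\end{pmatrix},\qquad
\begin{pmatrix}g_1\\ g_2\end{pmatrix}=[r^L]\;\theta(p^2)\begin{pmatrix}p^{-11/3}-1\\ p^{-5/3}-1\end{pmatrix}. \label{res}
\end{equation}
The determinant of the residue vanishes identically, as LPT observed for $\ell=4$ and 6.

Replacing $\lambda$ by $\lambda-y$ in (\ref{resmono}) and integrating over $\nu$, we find
$$\tau_L[r^L]\,\theta(p^2)p^{-2\lambda}=\pi^{3/2}L^{\lambda-3/2}\,[1/\Gamma(\lambda)+O(L^{-1/4})].$$
Define $Q$ by ${\rm Res}_{Y=0}M=-C_*L^{4/3}Q$. Using (\ref{res}) and the last part of Lemma 1,
\begin{equation}
Q\simeq\frac{11}{6L}\begin{pmatrix}-2/L&1\\ -5/(3L^2)&\ 5/(6L)\end{pmatrix}\quad\text{(I)},\qquad\quad Q\simeq-\frac{11}{6L}\quad\text{(II, III)}. \label{Q}
\end{equation}
Each entry is correct up to a factor $1+O(L^{-1/4})$.

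{\it Remark.} The residue depends only on the vicinity of $q=0$, and a direct expansion in $r$ gives (\ref{res}) for small $\ell$ too. In the basis of \cite{LPT} the ratio of its columns is $-(2\ell+1)$, in agreement with the coefficients printed there for $\ell=4$, $s=1$. The rows do not agree: (\ref{res}) gives $g_1:g_2=209:65$, whereas the printed coefficients correspond to $11:2$. Our argument starts from the closure equations and uses none of those numbers.

\subsection{Close to the edge of the window}

Let $1/6\le|Y|\le Y_0$. By (\ref{bound}), all contributions to (\ref{exact}) are $O(L^{4/3-1/4})$, except those of the terms listed in Lemma 1(b), taken at $y=0$. The term $u^mv^nK_0$ gives
$$-C_*L^{4/3}\int_0^1u^{Y+m+x}(1-u)^{-1/3}du\;\Big[1+O\big((1+|x|)^C/L\big)\Big].$$
Integration over $\nu$ turns $u^x$ into $\theta$. It turns $\frac{3\mu}4xu^x$ into $\frac{3\mu}4u\theta'=-\rho\theta$, where
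$$\rho(u)=\frac\mu4\,\frac{u^\sigma}{1+u^\sigma}\le\frac18 .$$
For $j=1,2$ define
\begin{equation}
\alpha_j(Y)=\int_0^1\frac{u^{Y+j-1}\,\theta(u)}{(1-u)^{1/3}}\,du,\qquad
\beta_j(Y)=\int_0^1\frac{u^{Y}(u^{j-1}-u^{11/6})\,\rho(u)\theta(u)}{(1-u)^{1/3}}\,du. \label{ab}
\end{equation}
We arrive at
\begin{equation}
-\frac{M}{C_*L^{4/3}}=N(Y)+\frac QY+E(Y),\qquad E=O(L^{-1/4}), \label{near}
\end{equation}
with
\begin{equation}
N=\begin{pmatrix}\alpha_1-\beta_1&-\beta_1\\ -\beta_2&\alpha_2-\beta_2\end{pmatrix}\quad\text{(I)},\qquad\quad N=\alpha_1\quad\text{(II, III)}.
\end{equation}
The remainder $E$ is holomorphic, so by the maximum principle its bound extends to $|Y|<1/6$.

The pole in (\ref{near}) is weaker than the regular part by a factor $1/L$. It will force a zero close to the edge. The next lemma excludes all other zeros. Its proof adapts the Enestr\"om-Kakeya argument for polynomials with monotone coefficients.

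\medskip\noindent{\bf Lemma 2.} For $\re Y\ge-1/6$ the functions $\alpha_1$, $\alpha_2$ do not vanish, and $|\beta_1/\alpha_1|+|\beta_2/\alpha_2|\le17/24$. Hence $N(Y)$ is invertible.

\medskip\noindent{\it Proof.} On $(0,1)$ we have $u\theta'/\theta\ge-1/6$, so $u^{1/6}\theta$ increases. Then $\varphi=u^{1/6}\theta\,(1-u)^{-1/3}$ also increases, starting from 0. Put $Z=Y+5/6$, so that $\re Z\ge2/3$. Integration by parts gives $Z\alpha_1=\int_0^1(1-u^Z)\,d\varphi$. Therefore
$$|Z\alpha_1|\ge\int_0^1(1-u^{2/3})\,d\varphi=\tfrac23\int_0^1u^{-1/6}\theta\,(1-u)^{-1/3}du\ge\theta(1).$$
Since $\alpha_2(Y)=\alpha_1(Y+1)$, we also have $|(Z+1)\alpha_2|\ge\theta(1)$.

Next, $Z\beta_1=-\int_0^1 u^Zd\psi_1$ and $(Z+1)\beta_2=-\int_0^1 u^{Z+1}d\psi_2$, where
$$\psi_1=\Big[u^{1/6}\theta\rho\,\frac{1-u^{11/6}}{1-u}\Big]\Big[(1-u)^{2/3}\Big],\qquad
\psi_2=\Big[u^{1/6}\theta\rho\Big]\Big[(1-u)^{2/3}\,\frac{1-u^{5/6}}{1-u}\Big].$$
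In each product the first factor increases and the second decreases. The total variation is thus at most twice the product of their suprema. This gives $|Z\beta_1|\le\frac{11}{24}\theta(1)$ and $|(Z+1)\beta_2|\le\frac14\theta(1)$, and the stated bound follows. Finally, in subset I, $\det N=\alpha_1\alpha_2(1-\beta_1/\alpha_1-\beta_2/\alpha_2)$. $\square$

\section{Results and discussion}\label{results}

In this section $\alpha_j$ and $\beta_j$ denote the integrals (\ref{ab}) at $Y=0$.

\medskip\noindent{\bf Theorem 1.} {\it Fix $1\le s\le2$ and $0\le\mu\le1$. There is an $\ell_0$ such that, for $\ell\ge\ell_0$ and in each subset, $\det M$ has exactly one zero $\zeta_2(\ell)$ in the strip $0\le\re\zeta\le L+1/3$. This zero is real and simple, and}
\begin{align}
&\text{I, }\mu>0: &\zeta_2&=\ell-2+\frac\kappa\ell+O(\ell^{-5/4}), &\kappa&=\frac{11\,\beta_2}{3(\alpha_1\alpha_2-\alpha_1\beta_2-\alpha_2\beta_1)}, \label{r1}\\
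&\text{I, }\mu=0: &\zeta_2&=\ell-2-\frac{\kappa_0}{\ell^2}+O(\ell^{-9/4}), &\kappa_0&=\frac{11}3\Big(\frac2{\alpha_1}-\frac5{6\alpha_2}\Big), \label{r2}\\
&\text{II, III}: &\zeta_2&=\ell-1-\frac{\kappa'}\ell+O(\ell^{-5/4}), &\kappa'&=\frac{11}{3\alpha_1}. \label{r3}
\end{align}
{\it All three constants are positive.}

\medskip\noindent{\it Proof.} By (\ref{inv}) we need only consider $|Y|\le Y_0$, $\re Y\ge-1/6$. On this compact set Lemma 2 shows that $N+E$ has a uniformly bounded inverse for large $L$. Since $Q$ has rank one,
\begin{equation}
Y\det\Big(N+E+\frac QY\Big)=\det(N+E)\,\Big\{Y+\tr\big[(N+E)^{-1}Q\big]\Big\}. \label{det}
\end{equation}
The trace is holomorphic and $O(1/L)$. By Rouch\'e's theorem the expression in braces has exactly one zero $Y_*$, which is simple and $O(1/L)$. It is real because $M(\bar\zeta)=\overline{M(\zeta)}$. We compute it from (\ref{Q}), and then $\zeta_2=L-2Y_*$.

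In subsets II and III, $Y_*=11/(6L\alpha_1)+O(L^{-5/4})$. This gives (\ref{r3}).

In subset I the largest entry of $Q$ is $Q_{12}$, and $(N^{-1})_{21}=\beta_2/\det N$ at $Y=0$. Thus $Y_*=-11\beta_2/[6L\det N(0)]+O(L^{-5/4})$, which gives (\ref{r1}). For $\mu>0$ we have $\beta_2>0$, and $\det N(0)>0$ by Lemma 2.

For $\mu=0$ the matrix $N$ is diagonal, and we need a better bound on $E_{21}$. By (\ref{table}) and (\ref{Pi}), the $\langle\B A,\B A\rangle$ part of $K_{21}$ is $h^2(vp^2-uV)^2v^{-2}p^{-17/3}$, of order $\le-5/3$. The rest of $K_{21}$ has order $\le-1/2$. Hence $M_{21}=O(1)$ on $|Y|=1/6$, and $E_{21}=O(L^{-4/3})$ inside that circle. It follows that $Y_*=-Q_{11}/\alpha_1-Q_{22}/\alpha_2+O(L^{-9/4})$, which gives (\ref{r2}).

To see that $\kappa_0>0$, note that the mean of $u$ under the weight $u^{-1/6}(1-u)^{-1/3}$ is $5/9$. Multiplying the weight by the increasing function $u^{1/6}\theta$ can only raise the mean. So $\alpha_2/\alpha_1\ge5/9>5/12$.

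In every case $Y_*\ne0$, so $Y_*$ is a zero of $\det M$ itself. $\square$

\medskip
The exponent (\ref{r1}) lies beyond the pole, where $M$ is defined only by continuation. Arad and Procaccia showed in a solvable toy model that exponents outside the window can appear in a forced solution \cite{AP}. In the closure this happens to the leading exponent.

\medskip\noindent{\bf Theorem 2.} {\it Let $\ell\ge\ell_0$. Let the source $\chi$ belong to one subset, with smooth coefficients of compact support in $0<k<\infty$. Then $\hat{\cal L}f+\chi=0$ has exactly one solution in that subset for which $k^{11/3}f$ is a Schwartz function of $\ln k$. As $k\to\infty$,}
\begin{equation}
f(k)=f_\chi\,k^{-3-\zeta_2(\ell)}+O(k^{-3-L-1/3}), \label{forced}
\end{equation}
{\it and $f_\chi\ne0$ unless $\chi$ satisfies one nontrivial linear condition.}

\medskip\noindent{\it Proof.} The transform $\tilde\chi(\zeta)=\int_0^\infty k^{\zeta+4/3}\chi(k)\,dk$ is entire and decays rapidly in vertical strips. Any $f$ in the stated class is a superposition of powers $k^{-3-\zeta}$ with $\re\zeta=2/3$. The absolute convergence shown in Sect.~\ref{model} lets us apply $\hat{\cal L}$ to each power. Near that line $M^{-1}$ is holomorphic and bounded. So the solution exists, is unique, and equals
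$$f(k)=-\frac1{2\pi\ii}\int_{\re\zeta=2/3}k^{-3-\zeta}M(\zeta)^{-1}\tilde\chi(\zeta)\,d\zeta .$$
At $Y=0$ the right side of (\ref{det}) is nonzero, and $Y$ times the adjugate of $M$ is holomorphic. Thus $M^{-1}$ is regular at the edge. Its only singularity in the strip is a simple pole at $\zeta_2(\ell)$, with a residue of rank one. By (\ref{inv}) we may move the contour to $\re\zeta=L+1/3$, which gives (\ref{forced}). $\square$

\medskip
For both LPT models these theorems yield (\ref{main}). For large even $\ell$,
\begin{equation}
\zeta_2(\ell)-\zeta_2(\ell-1)=\frac{\kappa+\kappa'}{\ell}+O(\ell^{-5/4}),\qquad \zeta_2(\ell+1)-\zeta_2(\ell)=2+O(\ell^{-1}).
\end{equation}
The spectrum is thus eventually strictly increasing over all integers $\ell$, with one close doublet around each even integer. Only finitely many sectors can have an exponent with real part in a given bounded interval $[0,\zeta]$. This rules out saturation, and it excludes at large $\ell$ each of the three dimensional formulas quoted in the Introduction.

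The limit $\zeta_2(\ell)-\ell\to-2$ along even $\ell$ does not depend on $s$ or $\mu$. The side from which it is approached does. Comparison of (\ref{r1}) with (\ref{r2}) shows that the exponent is pushed out of the window of locality by the response of the eddy damping to the anisotropy.

Two limitations remain. We have not computed $\ell_0$, so the finitely many sectors between $\ell=6$ and $\ell_0$ are covered neither here nor in \cite{LPT}. Also, the theorems concern the linearized closure, which is an uncontrolled approximation to the Navier-Stokes equations and contains no intermittency.

\begin{thebibliography}{99}
\bibitem{ALP} I. Arad, V. S. L'vov and I. Procaccia, Phys. Rev. E {\bf 59}, 6753 (1999).
\bibitem{BP} L. Biferale and I. Procaccia, Phys. Rep. {\bf 414}, 43 (2005); nlin/0404014.
\bibitem{AP} I. Arad and I. Procaccia, Phys. Rev. E {\bf 63}, 056302 (2001); nlin/0011026.
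\bibitem{GHL} S. Grossmann, A. von der Heydt and D. Lohse, J. Fluid Mech. {\bf 440}, 381 (2001).
\bibitem{BDLT} L. Biferale, I. Daumont, A. Lanotte and F. Toschi, Phys. Rev. E {\bf 66}, 056306 (2002); nlin/0203013.
\bibitem{AAR} L. Ts. Adzhemyan, N. V. Antonov and A. V. Runov, Phys. Rev. E {\bf 64}, 046310 (2001); nlin/0104012.
\bibitem{AAMMR} L. Ts. Adzhemyan, N. V. Antonov, A. Mazzino, P. Muratore-Ginanneschi and A. V. Runov, Europhys. Lett. {\bf 55}, 801 (2001); nlin/0102017.
\bibitem{Arp} H. Arponen, Phys. Rev. E {\bf 79}, 056303 (2009); arXiv:0811.0510.
\bibitem{LPT} V. S. L'vov, I. Procaccia and V. Tiberkevich, Phys. Rev. E {\bf 67}, 026312 (2003); nlin/0207011.
\bibitem{YIK} K. Yoshida, T. Ishihara and Y. Kaneda, Phys. Fluids {\bf 15}, 2385 (2003).
\bibitem{MCS} V. Mons, C. Cambon and P. Sagaut, J. Fluid Mech. {\bf 788}, 147 (2016).
\bibitem{RKC} R. Rubinstein, S. Kurien and C. Cambon, J. Turbul. {\bf 16}, 1058 (2015).
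\bibitem{ZLF} V. E. Zakharov, V. S. L'vov and G. Falkovich, {\it Kolmogorov Spectra of Turbulence I} (Springer, 1992), Chap.~4, which presents the stability theory of A. M. Balk and V. E. Zakharov.
\bibitem{Smi} V. A. Smirnov, {\it Analytic Tools for Feynman Integrals} (Springer, 2012).
\bibitem{CH} S. Caron-Huot, J. High Energy Phys. 09 (2017) 078.
\end{thebibliography}
\end{document}
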